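# Da Capo for Sessions

Claude

*Autonomous unpublished manuscript*

### Weakening Makes Infinitary Proofs Circular

## Overture

The linear π-calculus πLIN obtains fair termination from a logical discipline. Its typing derivations are non-wellfounded proofs of $\mu\mathsf{MALL}^\infty$, linear logic with least and greatest fixed points. These derivations are arbitrary infinite trees, and only the circular ones describe finite programs. For linear types the difference matters: provability is $\Sigma^1_1$-hard, and some provable sequents have no circular proof.

We show that the difference vanishes when channels can be cancelled, that is, in the presence of weakening. **Every non-wellfounded proof of affine $\mu\mathsf{MALL}$, with arbitrary cuts, can be replaced by a cut-free circular proof of the same sequent.** More generally, a cut-free proof can be made circular whenever its sequents contain boundedly many formulas that cannot be discarded.

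No finite search space lies behind this result. We also show that **affine $\mu\mathsf{MALL}$ is undecidable**, in contrast with Kopylov's decidability theorem for affine linear logic. Its provability problem is therefore $\Sigma^0_1$-complete.

## Praeludium

### A Gentle Introduction

**Fair termination from proofs.** Ciccone's thesis [Cic23] studies type systems whose well-typed processes can always reach successful termination. Its Chapter 6, based on [CP22], types the calculus πLIN with the rules of $\mu\mathsf{MALL}^\infty$ [BDS16]. Channels are typed by formulas, and recursive protocols by fixed points. A derivation is accepted when its infinite branches pass a global test on *threads*.

**Infinite derivations and finite programs.** The soundness theorem of πLIN covers all infinite processes. A programmer, however, writes finitely many recursive equations, and the thesis can check validity only for such *regular* processes. It leaves the taming of the global test as future work. A prior question is whether finite derivations suffice at all.

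They do for the modal μ-calculus [NW96], where there are only finitely many relevant sequents. They do not for linear logic [DDS22, DDS23], where a sequent is a multiset that can serve as the memory of a counter machine.

**Cancellation.** Session calculi with exceptions let a process abandon a channel [MV18, FLMD19]. Logically, this is the weakening rule. Weakening does not bound the size of sequents. Affine linear logic with exponentials is already non-elementary [LS15], although it is decidable [Kop01].

### Contributions

> *When can an infinite well-typed process be traded for a finite program?*

**Regularity.** We prove that the only obstacle is the unbounded accumulation of channels that cannot be discarded (Theorem 2.1). The number of discardable channels may grow without bound, and the original derivation need not be computable. In affine $\mu\mathsf{MALL}$, consequently, non-wellfounded proofs with cuts and circular proofs without cuts prove the same sequents (Corollary 2.2).

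**Undecidability.** We prove that provability in affine $\mu\mathsf{MALL}$ is $\Sigma^0_1$-complete, also for the finitary system with explicit coinduction (Theorem 3.1). No computable bound exists on the size of the sequents that a circular proof needs.

Both results concern inhabitation. The finite program has the type of the infinite process, and hence its termination guarantee, but in general not its behaviour.

### Structure of the Paper

Section 1 fixes the proof systems and disposes of cuts. Sections 2 and 3 prove the two theorems. Section 4 restates them for πLIN, and Section 5 discusses related work.

## 1 Key Notions

### 1.1 Types and Formulas

**Definition 1.1 (Formula).** Formulas are the closed terms of the grammar

$$A,B ::= a \mid a^\perp \mid 0 \mid \top \mid 1 \mid \bot \mid A\oplus B \mid A\,\&\,B \mid A\otimes B \mid A⅋B \mid \mu X.A \mid \nu X.A \mid X .$$

Atoms $a$ stand for base types, and duality $A^\perp$ is defined as usual.

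The rules of $\mu\mathsf{MALL}^\infty$ are the following, where $\sigma\in\{\mu,\nu\}$.

$$\frac{}{\vdash A,A^\perp}\qquad \frac{\vdash\Gamma,A\quad\vdash\Delta,A^\perp}{\vdash\Gamma,\Delta}\qquad \frac{}{\vdash 1}\qquad \frac{\vdash\Gamma}{\vdash\Gamma,\bot}\qquad \frac{}{\vdash\Gamma,\top}\qquad \frac{\vdash\Gamma,A[\sigma X.A/X]}{\vdash\Gamma,\sigma X.A}$$

$$\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}\qquad \frac{\vdash\Gamma,A,B}{\vdash\Gamma,A⅋B}\qquad \frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_1\oplus A_2}\qquad \frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\,\&\,B}$$

*Weakening* infers $\vdash\Gamma,A$ from $\vdash\Gamma$. Throughout, *cut-free* also means that axioms are atomic.

### 1.2 From Derivations to Proofs

Fix an end sequent $\Gamma_0$. A *node* is an occurrence of a subformula of $\Gamma_0$ other than a variable. The *successors* of a node are its immediate subformulas, except that a variable is replaced by the node that binds it. In that case we speak of a *back edge*. A node lies *under* a binder $b$ if it is $b$ or is in the scope of $b$.

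In a cut-free derivation of $\Gamma_0$ every formula is represented by a node, and a logical rule replaces its principal node by successors. We therefore treat sequents as lists of nodes. Each rule instance records from which occurrence of the conclusion each occurrence of a premise descends. If there are cuts, the nodes of the cut formulas are added.

**Definition 1.2 (Proof).** A *thread* of an infinite branch is a sequence of occurrences, one in each sequent from some point on, each descending from the previous one. It is *good* if, for some $\nu$-binder $b$, it eventually stays under $b$ and unfolds $b$ infinitely often.

A *proof* is a possibly infinite derivation in which every infinite branch has a good thread. It is *circular* if it has finitely many distinct subtrees.

Good threads are the non-stationary $\nu$-threads of [Cic23]. Indeed, the outermost binder that a thread unfolds infinitely often represents its least recurring formula in the subformula order.

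**Definition 1.3 (Affine proof).** An *affine proof* may use weakening. Given a set $D$ of nodes, a *$D$-proof* is a cut-free proof that may weaken the nodes in $D$.

**Example 1.4.** Let $N=\nu X.\,a\otimes X$ and $C=\mu Y.\,a^\perp⅋(N⅋Y)$. Each unfolding of $C$ produces one $a^\perp$ and a new copy of $N$. The literal pays for one unfolding of one copy of $N$. Repeating these two steps gives a derivation of $\vdash C$ whose sequents grow forever.

If we always unfold the oldest copy, the derivation is a proof. If we always unfold the newest, it is not, although the sequents are the same. Weakening back to $\vdash C$ whenever $C$ reappears also destroys every good thread. A circular proof must keep one copy of $N$ and discard the later ones. ◻

The example shows why Dickson's lemma is not enough. It finds a sequent that contains an earlier one, but the good thread may run through the surplus formulas.

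### 1.3 Cuts

We rely on the cut elimination theorem of [BDS16], together with the admissibility of non-atomic axioms proved there: *every sequent provable in $\mu\mathsf{MALL}^\infty$ has a cut-free proof.* It transfers to affine proofs through the formula

$$G=\mu X.\ \bot\oplus\big((X⅋X)\oplus(\top\otimes\bot)\big),$$

which can be read as the type of a channel to a cancellation service.

**Proposition 1.5.** The following are equivalent:

1. $\Gamma$ has an affine proof;
2. $\Gamma,G$ has a proof in $\mu\mathsf{MALL}^\infty$;
3. $\Gamma$ has a cut-free affine proof.

The translation from (1) to (2) preserves being cut-free and being circular.

*Proof.* (1 ⇒ 2). The first two summands of $G$ let us discard and duplicate it. Add $G$ to every sequent, duplicating it at tensors and cuts and discarding it at the leaves. To simulate the weakening of $A$, duplicate $G$, turn one copy into $\top\otimes\bot$, and send $A$ to the premise $\vdash A,\top$. Infinite branches keep their good threads.

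(2 ⇒ 3). Take a cut-free proof and erase the descendants of $G$. At a step on its subformula $\top\otimes\bot$, delete the left premise and weaken the formulas that were sent there. The other steps on descendants of $G$ vanish. Every remaining infinite branch has a good thread, which does not descend from $G$ because $G$ contains no $\nu$. The branch therefore keeps infinitely many steps and keeps that thread.

(3 ⇒ 1) is immediate. ∎

## 2 From Infinite to Circular Proofs

**Theorem 2.1 (Regularity).** Suppose that $\Gamma_0$ has a $D$-proof in which every sequent contains at most $k$ occurrences of nodes outside $D$. Then $\Gamma_0$ has a circular $D$-proof.

Taking for $D$ the set of all nodes and using Proposition 1.5 gives the affine case.

**Corollary 2.2.** Every sequent with an affine proof has a cut-free circular affine proof.

For the rest of the section we fix $\Gamma_0$, $D$, $k$ and a proof $\pi$ as in the theorem.

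### 2.1 Proof Sketch

We attach ordinals to $\nu$-binders and make them decrease along threads. Because $\pi$ is a proof, its finite branches decorated in this way can be well-ordered. We measure a decorated sequent by the least branch whose last sequent it contains. Discarding the surplus and continuing from that branch makes the measure decrease.

This procedure passes through *tight* sequents, those with no surplus. The main point is that tight sequents have bounded size. Tightness depends only on the relative order of the ordinals (Lemma 2.8). Moreover, from any sequence of such order patterns, infinitely many can be nested inside one well-ordered pattern (Lemma 2.9). Arbitrarily large tight sequents would thus give an infinite descending sequence of measures. Once the size is bounded, what remains is a finite game.

### 2.2 Marks and Histories

An *address* is a finite sequence of countable ordinals. We write $u\langle\alpha\rangle$ and $\langle\alpha\rangle u$ for $u$ extended by $\alpha$ on the right and on the left.

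A *marked occurrence* is a pair $(p,u)$ of a node and an address. The address has one entry for each $\nu$-binder strictly above $p$, outermost first. It may have one more entry if $p$ is itself a $\nu$-binder. The entry for a binder $b$ is the *mark of $b$*. A *marked sequent* is a finite multiset of marked occurrences.

The formulas of $\Gamma_0$ have the empty address. Rules act on addresses as follows.

- Side occurrences keep their addresses.
- When a $\nu$-binder $b$ is unfolded, we first *choose* a mark $\beta$ for it. If $b$ has no mark, then $\beta$ is arbitrary and is appended. Otherwise $\beta$ must be smaller than the old mark, which it replaces.
- A successor inherits the address of the principal occurrence. Along a back edge to a binder $c$, it keeps only the marks of $c$ and of the binders above $c$.

**Definition 2.3 (History).** A *history* is a finite branch of $\pi$ from the root, together with a legal choice at each $\nu$-unfolding. We view it as a sequence of *moves*: the chosen ordinal at a $\nu$-unfolding, and the index of the premise at any other step. Its last marked sequent is $\mathrm{end}(h)$.

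We write $h<h'$ if $h$ properly extends $h'$, or if $h$ has the smaller move at the first position where they differ.

**Lemma 2.4.** Histories are well-ordered by $<$.

*Proof.* This is the Kleene–Brouwer order on a tree of sequences of ordinals, so it suffices to exclude an infinite path. Such a path would follow an infinite branch of $\pi$, which has a good thread for some binder $b$. Once the thread stays under $b$ and has unfolded it, the mark of $b$ is never erased. It then changes only when $b$ is unfolded, and it decreases each time. This would happen infinitely often, which is impossible. ∎

The *addresses of a marked sequent* are the empty address and the prefixes of the addresses in it. The *addresses of a history* are the empty address and those produced by its choices. Both sets are closed under prefixes.

**Definition 2.5 (Relabelling).** Let $A$ be a prefix-closed set of addresses. A *relabelling* of $A$ is a length-preserving map $f$ from $A$ to addresses such that:

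- $f(u)$ is a prefix of $f(u\langle\alpha\rangle)$ whenever $u\langle\alpha\rangle\in A$;
- if $u\langle\alpha\rangle,u\langle\beta\rangle\in A$ and $\alpha<\beta$, then the last entry of $f(u\langle\alpha\rangle)$ is smaller than that of $f(u\langle\beta\rangle)$.

A *copy* of a marked sequent $\Delta$ is its image $f(\Delta)$ under a relabelling of its addresses.

Let $A$ contain the addresses of a history $h$. We obtain $f(h)$ by replacing each choice with the last entry of the image of the address it produces.

**Lemma 2.6.** $f(h)$ is a history along the same branch of $\pi$, and $\mathrm{end}(f(h))=f(\mathrm{end}(h))$. If $A$ also contains the addresses of $h'$ and $h<h'$, then $f(h)<f(h')$.

*Proof.* The rules only copy, truncate and extend addresses, and $f$ commutes with these operations. The legality of a choice compares two addresses that differ only in their last entry, and $f$ preserves such comparisons.

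At their first difference, two histories stand at the same marked sequent. They either take different premises or choose different marks after the same prefix. In both cases $f$ preserves the comparison. It clearly preserves extension as well. ∎

### 2.3 Measure

An ordinal is *round* if it equals $\omega\cdot(\alpha+1)$ for a countable $\alpha$. A multiset of marked occurrences is round if all its marks are. Histories may still use arbitrary countable ordinals.

We write $\Delta'\sqsubseteq\Delta$ if $\Delta$ is obtained from $\Delta'$ by adding marked occurrences whose nodes are in $D$.

**Definition 2.7 (Measure).** For a round marked sequent $\Delta$, let $m(\Delta)$ be the least history $h$ with $\mathrm{end}(h)\sqsubseteq\Delta$, if there is one. We call $\Delta$ *tight* if $m(\Delta)$ is defined and $\mathrm{end}(m(\Delta))=\Delta$.

Note that if $h=m(\Delta)$, then $\mathrm{end}(h)$ is tight and has measure $h$.

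**Lemma 2.8 (Invariance).** Every round copy of a tight sequent is tight.

*Proof.* Let $\Delta$ be round, with set of addresses $A$. For an address $u$, put

$$E_u=\{0\}\cup\{\gamma : u\langle\gamma\rangle\in A\}.$$

Let $\overline A$ be the least set that contains the empty address and contains $u\langle\gamma+i\rangle$ whenever $u\in\overline A$, $\gamma\in E_u$ and $i<\omega$. Thus $\overline A$ adds to $A$ the first $\omega$ positions of every gap. The members of $E_u$ are multiples of $\omega$, so the blocks $\{\gamma+i:i<\omega\}$ are disjoint and ordered like the $\gamma$.

*Claim.* If $h=m(\Delta)$ is defined, then its addresses lie in $\overline A$.

Let $C$ be the finite set consisting of $A$ and the addresses of $h$. Define $g$ on $C$ by recursion on length. Given $u\langle\beta\rangle\in C$, let $\gamma$ be the greatest member of $E_u$ with $\gamma\le\beta$. Let $i$ be the number of $\delta$ such that $\gamma\le\delta<\beta$ and $u\langle\delta\rangle\in C$. Put

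$$g(u\langle\beta\rangle)=g(u)\langle\gamma+i\rangle .$$

Then $g$ is a relabelling that fixes $A$ and takes values in $\overline A$. Since $\gamma+i\le\beta$, it increases no entry.

By Lemma 2.6, $g(h)$ is a history. It has the same end as $h$, because the addresses of that end are in $A$. No move of $g(h)$ exceeds the corresponding move of $h$, so $g(h)\le h$. Minimality gives $g(h)=h$, which proves the claim.

Now let $\Delta$ be tight and let $f(\Delta)$ be a round copy. Extend $f$ to $\overline A$ by

$$\overline f(u\langle\gamma+i\rangle)=\overline f(u)\langle\gamma'+i\rangle ,$$

where $\gamma'=0$ if $\gamma=0$, and otherwise $\gamma'$ is the last entry of $f(u\langle\gamma\rangle)$. This is a relabelling of $\overline A$ onto $\overline{f(A)}$. Its inverse is obtained in the same way from $f^{-1}$.

By Lemma 2.6, $\overline f$ is an order isomorphism between:

- the histories with addresses in $\overline A$ and end $\sqsubseteq\Delta$;
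- the histories with addresses in $\overline{f(A)}$ and end $\sqsubseteq f(\Delta)$.

By the claim, applied to $\Delta$ and to $f(\Delta)$, the least elements of these sets are $m(\Delta)$ and $m(f(\Delta))$. Hence $m(f(\Delta))=\overline f(m(\Delta))$, and its end is $f(\Delta)$. ∎

### 2.4 Limits

Fix a non-principal ultrafilter on $\mathbb N$. "Almost all $n$" refers to this ultrafilter. In the next lemma, multiplicities in $T$ may be $\omega$, and inclusions are inclusions of multisets.

**Lemma 2.9 (Limit).** Let $(\Delta_n)_{n\in\mathbb N}$ be finite multisets of pairs $(p,u)$, where $p$ ranges over a finite set and $u$ is an address of length at most $d$. There is a countable round multiset $T$ of such pairs with the following property. For every finite $F\subseteq T$ and almost all $n$, some copy $\Delta'$ of $\Delta_n$ satisfies $F\subseteq\Delta'\subseteq T$.

*Proof.* We use induction on $d$.

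First consider the pairs with empty address. If the multiplicity of such a pair in $\Delta_n$ equals some $c$ for almost all $n$, give it multiplicity $c$ in $T$. Otherwise give it multiplicity $\omega$. In this second case its multiplicity in $\Delta_n$ exceeds any given number for almost all $n$. This settles the case $d=0$, and it deals with the empty address in the inductive step.

Group the other pairs of $\Delta_n$ by the first entry of their address, and delete that entry. Listing the groups by increasing first entry gives a finite sequence of *blocks*, whose addresses have length at most $d-1$.

We construct multisets $T_\alpha$ by transfinite recursion. At each stage, an initial segment of the blocks of each $\Delta_n$ has been *placed*. At a limit stage, the placed blocks are those placed earlier. At stage $\alpha$ we proceed as follows.

- If almost all $\Delta_n$ have no unplaced block, we stop.
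- Otherwise, let $x_n$ be the first unplaced block of $\Delta_n$, or the empty multiset if there is none. Obtain $T_\alpha$ by applying the induction hypothesis to $(x_n)_n$. For every $n$ such that $x_n$ is a block with a copy included in $T_\alpha$, place $x_n$ at $\alpha$.

Each stage places at least one block, by the induction hypothesis with $F=\emptyset$. There are countably many blocks in all, so the construction stops at a countable stage $\lambda$. Add to $T$ the pairs $(p,\langle\omega\cdot(\alpha+1)\rangle u)$ for $\alpha<\lambda$ and $(p,u)\in T_\alpha$, with their multiplicities.

Let $F\subseteq T$ be finite. It meets the parts of $T$ coming from finitely many $T_\alpha$. For almost all $n$, the following hold together:

- all blocks of $\Delta_n$ have been placed;
- for each of those finitely many $\alpha$, a block of $\Delta_n$ is placed at $\alpha$ and has a copy in $T_\alpha$ that covers the corresponding part of $F$;
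- the pairs of $\Delta_n$ with empty address lie between those of $F$ and those of $T$.

The blocks of $\Delta_n$ are placed at strictly increasing stages. Take the covering copies where they are needed and arbitrary copies elsewhere. Together they form a copy of $\Delta_n$ between $F$ and $T$. ∎

**Lemma 2.10 (Boundedness).** There is $B\in\mathbb N$ such that every tight sequent has at most $B$ occurrences.

*Proof.* Otherwise choose tight sequents $\Delta_n$ with at least $n$ occurrences. The length of their addresses is bounded by the nesting depth of $\Gamma_0$. Let $T$ be given by Lemma 2.9.

A tight sequent is the end of a history, so it has at most $k$ occurrences outside $D$. Every finite part of $T$ lies in a copy of some $\Delta_n$. Hence $T$ also has at most $k$ such occurrences. Let $F_0$ be the multiset of all of them.

Apply the property of $T$ repeatedly, each time with $n$ larger than the size of the previous multiset. We obtain

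$$F_0\subsetneq F_1\subsetneq F_2\subsetneq\cdots\subseteq T ,$$

where each $F_i$ with $i\ge1$ is a round copy of some $\Delta_n$. By Lemma 2.8 these $F_i$ are tight.

They all contain $F_0$, so $F_i\sqsubseteq F_{i+1}$ and therefore $m(F_{i+1})\le m(F_i)$. The two histories have different ends, so the inequality is strict. This contradicts Lemma 2.4. ∎

### 2.5 Correctness

*Proof of Theorem 2.1.* Take $B$ from Lemma 2.10, at least as large as the length of $\Gamma_0$. Consider the following game on lists of at most $B+1$ nodes, starting from $\Gamma_0$.

Prover picks an instance of a cut-free rule, or a weakening of a node in $D$, whose premises have length at most $B+1$. Denier picks a premise. A player who cannot move loses. Prover wins an infinite play if it has a good thread.

The arena is finite. The winning condition is $\omega$-regular, since a Büchi automaton can guess the thread and its binder. By the Büchi–Landweber theorem [BL69], in such a game one of the players has a finite-memory winning strategy. A finite-memory winning strategy for Prover is a circular $D$-proof. It remains to show that Denier has no winning strategy, so suppose that $\tau$ is one.

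*Ranks.* A *vertex* is a finite play consistent with $\tau$, together with an occurrence in its last sequent. Link each vertex to its immediate descendants in the plays that are one step longer. There are countably many vertices.

For a $\nu$-binder $b$, write $v'<_b v$ if some path from $v$ to $v'$ stays under $b$ and unfolds $b$ at least once. An infinite descending chain would give a good thread in a play consistent with $\tau$. So $<_b$ is well-founded, and it assigns a countable rank $r_b(v)$ to each vertex. Along a link that stays under $b$, the rank does not increase. It decreases if the link unfolds $b$.

*A play against $\tau$.* We build a play and mark its current sequent $\Delta$, maintaining two conditions:

1. $\Delta$ is round and $m(\Delta)$ is defined.
2. If the occurrence at vertex $v$ has a mark for $b$, that mark is $\omega\cdot(\rho+1)$ for some $\rho\ge r_b(v)$.

Both hold for $\Gamma_0$, which has no marks and is the end of the empty history.

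Let $h=m(\Delta)$. Prover first weakens $\Delta$ to $\mathrm{end}(h)$, which is tight and so has at most $B$ occurrences. She then plays the rule that $\pi$ applies at the end of $h$. Its premises have at most $B+1$ occurrences. Since $\tau$ is winning, the rule has at least one premise, and $\tau$ selects one.

If the rule unfolds a $\nu$-binder $b$, leading from vertex $v$ to vertex $v'$, choose the mark $\omega\cdot(r_b(v')+1)$. This is legal when $b$ has no mark. If $b$ has one, it was reached by a back edge. Its variable then occurs in its body, so $v'$ lies under $b$. Hence $r_b(v')<r_b(v)$, and the choice is legal by condition 2.

Every other mark survives only along links that stay under its binder, so condition 2 is preserved. The new marked sequent $\Delta'$ is round, and it is the end of a history $h'$ that properly extends $h$. Therefore

$$m(\Delta')\le h'<h=m(\Delta).$$

The play continues forever, and the measures form an infinite descending sequence. This contradicts Lemma 2.4. ∎

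**Remark 2.11.** The argument uses three facts about the rules. Each occurrence of a premise descends from one occurrence of the conclusion, either unchanged or along an edge. A step unfolds at most one binder. A premise is at most one occurrence longer than its conclusion. Theorem 2.1 therefore also holds for cut-free proofs with the usual rules for exponentials.

## 3 Undecidability

The *finitary* affine system extends Baelde's $\mu\mathsf{MALL}$ [Bae12] with weakening. Its proofs are finite and use the coinduction rule

$$\frac{\vdash\Gamma,I\qquad\vdash I^\perp,A[I/X]}{\vdash\Gamma,\nu X.A}.$$

Finitary proofs translate rule by rule into circular proofs with cuts [Dou17], and weakening steps carry over unchanged.

**Theorem 3.1.** Provability in affine $\mu\mathsf{MALL}$ is $\Sigma^0_1$-complete for non-wellfounded, circular and finitary proofs alike.

The usual simulations of counter machines test for zero by requiring that no resource be left over. Weakening makes this test useless. We instead make a proof *lose* its leftovers. A greatest fixed point splits the context in two again and again, and both halves must be able to continue.

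The useful resources are doubled before each split, so a proof could try to cheat by dividing them unevenly. We prevent this by encoding configurations as vectors with a constant product.

### 3.1 Encoding

A two-counter machine $M$ has finitely many instructions $(q,o,q')$. The operation $o$ is $\mathsf{inc}_i$, $\mathsf{dec}_i$ or $\mathsf{zero}_i$, with $i\in\{1,2\}$. The operation $\mathsf{dec}_i$ is enabled when counter $i$ is positive, and $\mathsf{zero}_i$ when it is zero.

We assume a start state $s$ from which every sequence of instructions begins with $\mathsf{zero}_1,\mathsf{zero}_2$. We say that $M$ *loops* if it has a nonempty run from $(s,0,0)$ to $(s,0,0)$. Looping is $\Sigma^0_1$-hard: let a machine for the halting problem empty its counters and return to $s$ when it halts.

A vector $(2^{c_1},2^{c_2},t)$ *encodes* the counter values $(c_1,c_2)$. Operations act on $\mathbb N^3$ by monotone maps $F_o$:

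- $\mathsf{inc}_i$ doubles coordinate $i$ and halves coordinate 3;
- $\mathsf{dec}_i$ halves coordinate $i$ and doubles coordinate 3;
- $\mathsf{zero}_i$ sets coordinate $i$ to 1.

Halving rounds down. Let $P(v)=v_1v_2v_3$, and call $v$ *positive* if $P(v)>0$.

**Lemma 3.2.** Let $v$ be positive.

1. $P(F_o(v))\le P(v)$. For $o=\mathsf{zero}_i$, equality forces $v_i=1$. If equality holds and $v$ encodes $(c_1,c_2)$, then $o$ is enabled there and $F_o(v)$ encodes the result.
2. If $w'+w''\le 2v$, then either $w'=w''=v$, or one of $P(w')$ and $P(w'')$ is smaller than $P(v)$.

*Proof.* (1) Equality holds exactly when the halved coordinate is even, or the coordinate set to 1 was already 1. The claims follow.

(2) In each coordinate we have $v_i\ge(w'_i+w''_i)/2\ge\sqrt{w'_iw''_i}$, so $P(v)^2\ge P(w')P(w'')$. If neither product is smaller than $P(v)$, all these inequalities are equalities. Then $w'=w''=v$. ∎

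We use two *banks* of atoms, indexed by $e\in\{0,1\}$, and write $\bar e=1-e$. Bank $e$ has main registers $x_{e,i}$ and spare registers $y_{e,i}$, for $i=1,2,3$. A *token* of a register $r$ is the literal $r^\perp$. Define

$$\mathsf{put}\,r;\,C=r^\perp⅋C,\qquad\qquad \mathsf{take}\,r;\,C=r\otimes C,$$

$$[j\,r\to l\,r'];\,C=\mu Y.\ C\oplus\big((\mathsf{take}\,r)^j;\,(\mathsf{put}\,r')^l;\,Y\big).$$

The last formula repeatedly exchanges $j$ tokens of $r$ for $l$ tokens of $r'$, and then continues as $C$. Each of the following prefixes performs one action for $i=1,2,3$ in turn.

| Prefix | Action for coordinate $i$ |
|---|---|
| $\mathsf{Test}_e$ | $\mathsf{take}\,x_{e,i};\ \mathsf{put}\,x_{e,i}$ |
| $\mathsf{Dup}_e$ | $[x_{e,i}\to 2\,y_{e,i}]$ |
| $\mathsf{Back}_e$ | $[y_{e,i}\to x_{e,i}]$ |
| $\mathsf{Move}_{o,e}$, if $F_o$ keeps coordinate $i$ | $[x_{e,i}\to x_{\bar e,i}]$ |
| $\mathsf{Move}_{o,e}$, if $F_o$ doubles it | $[x_{e,i}\to 2\,x_{\bar e,i}]$ |
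| $\mathsf{Move}_{o,e}$, if $F_o$ halves it | $[2\,x_{e,i}\to x_{\bar e,i}]$ |
| $\mathsf{Move}_{o,e}$, if $F_o$ sets it to 1 | $\mathsf{put}\,x_{\bar e,i}$ |

The formula that removes the tokens outside bank $e$ is

$$\mathsf{Clean}_e;\,C=\nu Z.\ C\ \&\ \Big(\mathsf{Dup}_e;\ \big((\mathsf{Back}_e;Z)\otimes(\mathsf{Back}_e;Z)\big)\Big).$$

The states of $M$ give the equations below, where an empty sum is $0$:

$$S_{q,e}=\mathsf{Test}_e;\ \bigoplus_{(q,o,q')}\big(\mathsf{Move}_{o,e};\ \mathsf{Clean}_{\bar e};\ S_{q',\bar e}\big).$$

We turn them into one formula, starting from $S_{s,0}$. Each $S_{q,e}$ becomes a fixed point of its right-hand side, or the corresponding variable if it is already in scope. The binder of $S_{s,0}$ is $\nu$, and the binders of the other $S_{q,e}$ are $\mu$. Finally,

$$\Phi_M=\mathsf{put}\,x_{0,1};\ \mathsf{put}\,x_{0,2};\ \mu Y.\big(S_{s,0}\oplus(\mathsf{put}\,x_{0,3};Y)\big).$$

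### 3.2 Correctness: From Runs to Proofs

**Lemma 3.3.** If $M$ loops, then $\vdash\Phi_M$ has a circular affine proof and a finitary affine proof.

*Proof.* Repeating the run if necessary, assume that its length $n$ is even. Generate $2^n$ tokens of $x_{0,3}$ and follow the run. Represent $(c_1,c_2)$ by $(2^{c_1},2^{c_2},2^{n-c_1-c_2})$ in the main registers of the current bank. Carry out every exchange as far as possible, and weaken the old token left by a zero test.

In the right branch of $\mathsf{Clean}$, double all tokens, split them evenly and move them back. Both premises return to the same $\nu$-formula with the same tokens, so we close a cycle. In the left branch, continue the run. On returning to $S_{s,0}$ we again hold the initial tokens, and we close a cycle there too.

An infinite branch either remains in one $\mathsf{Clean}$ loop or unfolds $S_{s,0}$ infinitely often. In both cases it has a good thread.

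Each cycle returns to its $\nu$-formula with the same multiset of tokens. For a finitary proof, replace the cycle by the coinduction rule, taking for $I$ the tensor of the atoms dual to those tokens. ∎

### 3.3 Correctness: From Proofs to Runs

**Lemma 3.4.** If $\vdash\Phi_M$ has a cut-free affine proof, then $M$ loops.

*Proof.* We select a branch of the proof. Its sequents consist of tokens and one other formula, which is never weakened because tokens alone are unprovable. At $\mathsf{take}\,r$ the left premise must contain a token of $r$, and we follow the right premise. The branch meets no axiom, so it is infinite.

*Inside $\mathsf{Clean}_e$.* At each visit to the $\&$, let $w_i$ be the total number of tokens of $x_{e,i}$ and $y_{e,i}$. Let $g$ be the number of tokens in bank $\bar e$. If $g=0$ or $P(w)=0$, we go left. Otherwise we go right.

At the tensor, the two premises receive $(w',g')$ and $(w'',g'')$, with

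$$w'+w''\le2w,\qquad g'+g''\le g.$$

If $w'=w''=w$, we follow a premise with at most $g/2$ tokens of bank $\bar e$. Otherwise, by Lemma 3.2(2), we follow a premise whose product is smaller than $P(w)$.

Neither $\mathsf{Back}_e$ nor weakening increases these quantities. At the next visit, therefore, either $P(w)$ has decreased, or $w$ is unchanged and $g$ has decreased. We go left after finitely many visits.

*From one state to the next.* We show that bank $\bar e$ is empty whenever the branch enters $S_{q,e}$. This holds initially.

Let $v$ be the content of the main registers of bank $e$ on entry. It is positive, because $\mathsf{Test}_e$ is passed. Suppose that the proof selects the instruction $(q,o,q')$. After $\mathsf{Move}_{o,e}$, bank $\bar e$ holds a vector at most $F_o(v)$.

If the branch then enters $S_{q',\bar e}$ with main content $v'$, this vector is positive too. So we left $\mathsf{Clean}_{\bar e}$ with $g=0$, and bank $e$ is empty, as required.

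Every change of the vector between $F_o(v)$ and $v'$ lowers its product. By Lemma 3.2(1), $P(v')\le P(v)$, and equality implies

$$v'=F_o(v)\quad\text{and}\quad P(F_o(v))=P(v). \tag{$*$}$$

*The good thread.* The branch has a good thread, whose binder is either a $\mathsf{Clean}$ binder or that of $S_{s,0}$. We leave each $\mathsf{Clean}$ through its left branch, from which its binder cannot be reached again without leaving its scope. So the binder is that of $S_{s,0}$, and the branch enters $S_{s,0}$ infinitely often.

The product is a non-increasing positive integer, so from some point on every step satisfies $(*)$. Take two consecutive entries into $S_{s,0}$ after that point. Each is followed by $\mathsf{zero}_1,\mathsf{zero}_2$, so at both of them $v_1=v_2=1$. By Lemma 3.2(1), the instructions selected between them form a run from $(s,0,0)$ to $(s,0,0)$. ∎

*Proof of Theorem 3.1.* A proof in any of the three systems yields a cut-free affine proof, by the translation of finitary proofs and Proposition 1.5. Lemmas 3.3 and 3.4 thus reduce looping to provability in each system.

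Finitary proofs can be enumerated. By Corollary 2.2, each of the other two systems proves a sequent exactly when Prover wins the game of Section 2.5, with $D$ the set of all nodes, for some $B$. For each $B$ the winner is decidable [BL69]. ∎

In particular, no computable function of the end sequent bounds the least $B$ for which Prover wins.

## 4 Back to Processes

We consider πLIN extended with base types, which are used only by links. A typing context is *inhabited* if some process is well typed in it. We use two facts from [Cic23, Chapter 6]:

- by the Conservativity Lemma, an inhabited context is provable in $\mu\mathsf{MALL}^\infty$;
- every $\mu\mathsf{MALL}^\infty$ proof is the typing derivation of a well-typed process without choices.

Circular proofs give regular processes. Call a type *cancellable* if $\bot$ can be reached from it by unfolding fixed points and selecting summands of $\oplus$. An example is $\bot\oplus A$, whose owner may always end the conversation.

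**Corollary 4.1.** Let $\Gamma$ be a typing context.

1. If $\Gamma$ extended with a channel of type $G$ is inhabited, then it is inhabited by a regular process without cuts or choices. Inhabitation of such contexts is $\Sigma^0_1$-complete.
2. If $\Gamma$ has a cut-free proof with boundedly many non-cancellable types in each sequent, then it is inhabited by a regular process without cuts or choices.

*Proof.* For (1), combine the two facts with Proposition 1.5, Corollary 2.2 and Theorem 3.1.

For (2), apply Theorem 2.1 with $D$ the set of cancellable nodes. Replace each weakening in the resulting proof by the finitely many steps that turn the type into $\bot$ and remove it. ∎

The resulting process holds boundedly many channels at a time, and its typing can be checked mechanically. By the soundness theorem of πLIN, every well-typed composition in a context $x:1$ that uses it is fairly terminating.

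## 5 Related Work

**Provability with fixed points.** Das, De and Saurin proved that $\mu\mathsf{MALL}^\infty$ is $\Pi^0_1$-hard, hence stronger than its circular fragment [DDS22], and later that it is $\Sigma^1_1$-hard [DDS23]. The first of these results shows that the bound $k$ in Theorem 2.1 cannot be dropped. Das and Pshenitsyn locate ordinal-branching variants in the hyperarithmetical hierarchy [DP26]. All these results concern the calculus without weakening.

**Regular proofs.** Extracting a regular proof from a finite game goes back to Niwiński and Walukiewicz [NW96]. It gives the case $D=\emptyset$ of Theorem 2.1, where sequents are bounded from the start. We know of no earlier regularity theorem for unbounded multisets of formulas under a thread condition. Nollet, Saurin and Tasson [NST18] study local validity criteria for proofs that are already circular, which is a complementary problem.

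**Monotone games.** Self-covering arguments are standard for games on vector addition systems [BJK10, AMSS13]. There, the winning condition is read from a control state. Here it depends on the lineage of individual occurrences, of which unboundedly many coexist.

**Ordinals and limits.** Our marks are the signatures of Streett and Emerson [SE89], and their use in a game recalls Martin's auxiliary games [Mar70]. Following a least measure is familiar from Klarlund's progress measures [Kla94]. Lemma 2.8 is in the spirit of Girard's dilators [Gir81]. Lemma 2.9 is a relative of Higman's lemma [Hig52] that also makes the union of the embedded patterns well-ordered, which our descent argument needs.

**Affine logic.** Kopylov [Kop01] proved affine linear logic decidable, and Lazić and Schmitz [LS15] proved it Tower-complete. Theorem 3.1 shows that decidability fails when exponentials are replaced by fixed points. Restarting a lossy simulation until it stops losing resources is Mayr's technique [May03]. It needs a way to empty a counter, which affine logic does not provide directly. The $\mathsf{Clean}$ loop and the product encoding supply one.

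## Postludium

Weakening lowers the complexity of non-wellfounded provability from $\Sigma^1_1$-hard to $\Sigma^0_1$-complete, and it makes cuts and irregular derivations dispensable. For πLIN, an infinite process is needed to inhabit a type only when it must remember unboundedly many channels that it cannot cancel.

### Future Work

**Behaviour.** The circular proof is assembled from rule instances of the original proof and weakenings. We have not studied which behavioural properties it can be made to inherit beyond its type.

**Decidable fragments.** Our reduction uses tensors with two recursive arguments and alternating fixed points. Restricting either may restore decidability and give effective bounds on the number of channels.
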